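# A monomorphism of algebraic spaces that is not representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a regular noetherian algebraic space of dimension two that admits a monomorphism to an affine scheme but is not a scheme. In characteristic zero it is excellent. This answers a question of de Jong recorded in the Stacks Project. We also prove that every monomorphism with locally noetherian target is representable.

## 1. Introduction

Is every monomorphism of algebraic spaces representable by schemes? Equivalently, if a subfunctor of an affine scheme is an algebraic space, must it be a scheme? The question was raised by de Jong [dJ] and is posed as an open problem in [St, Tag 0B89]. The best previous results I know are the three positive cases listed there:

* monomorphisms locally of finite type, because separated locally quasi-finite morphisms are representable [St, 0418];
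* monomorphisms whose target is a disjoint union of spectra of zero-dimensional local rings;
* flat monomorphisms, by a theorem of Rydh [St, 0B8A].

For schemes, Raynaud [Ra] had shown that flat quasi-compact monomorphisms are quasi-affine.

We show that the answer is negative, even for very well-behaved sources.

**Theorem A.** *Let $k$ be a countable field. There is a monomorphism $X\to Y$ of algebraic spaces over $k$ such that:*

1. *$Y$ is an affine scheme;*
2. *$X$ is separated, integral, noetherian and regular of dimension two, and is excellent if $\operatorname{char}k=0$;*
3. *$X\setminus\{x\}\to Y$ is an open immersion, for some closed point $x\in X(k)$;*
4. *$X_K$ is not a scheme, for any field extension $K/k$.*

In particular, non-representable quasi-compact monomorphisms exist over every field. Dimension two is minimal, since separated noetherian algebraic spaces of dimension at most one are schemes [St, 0ADD]. The target cannot be made noetherian:

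**Theorem B.** *A monomorphism $X\to Y$ of algebraic spaces with $Y$ locally noetherian is representable by schemes. If it is quasi-compact, it is quasi-affine.*

Theorem B assumes neither flatness nor finite type. Its new content is representability. Monomorphisms of noetherian schemes were studied by Ferrand [Fe], and I claim no novelty when $X$ is already known to be a scheme.

The example has three further consequences. The last answers negatively the commutative algebra question in [dJ].

**Corollary C.**

1. *There is a monomorphism from a regular noetherian two-dimensional scheme $Z$ to an affine scheme such that two points of $Z$ have no common affine neighbourhood. So Raynaud's theorem fails without flatness.*
2. *There are a finite étale double cover $Y'\to Y$ of affine schemes and a quasi-compact monomorphism of schemes $Z\to Y'$ such that $\operatorname{Hilb}^2_{Z/Y}$ is not a scheme, although $\operatorname{Hilb}^2_{Y'/Y}=Y$.*
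3. *There is a local homomorphism of local rings $C\to O$ such that both maps $O\to O\otimes_C O$ are essentially étale and $C$ is their equalizer, but $C\to O$ is not flat.*

### Method and credits

Our construction has parallels with the work of Skjelnes and Walter [SW]. They form infinite intersections of open subschemes as limits along affine morphisms, prove that such limits inherit noetherianity, and use norms of sections to pass to Hilbert schemes of points. They also show that deleting all points of codimension two from the plane does not give a scheme [SW, Proposition 2.3].

We want to delete all points of codimension at least two, except for two chosen points. To do this we replace the non-affine open immersions by affine morphisms, given by forcing algebras in the sense of Hochster [Ho]. The infinite "intersection" is then a noetherian scheme $Z$. We keep track of a graded ring of sections, in which the norm of every section of nonzero degree vanishes at the chosen pair of points. This obstruction makes the Hilbert functor of $Z$ non-schematic at that pair.

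Three other ideas are borrowed. Dividing by a free involution with an orbit in no affine open is Hironaka's device. Building a noetherian factorial ring by successive adjunctions is in the spirit of Heitmann [He]. The tensor identity in Lemma 3 is a zigzag, as in the work of Isbell, Mazet and Silver on epimorphisms of rings.

## 2. Forcing algebras

The unit ideal has height $\infty$. Let $A$ be a Cohen–Macaulay UFD of finite type over a field. Call a pair $(\mathfrak a,h)$, consisting of an ideal and an element, *admissible* if
$$\operatorname{ht}\mathfrak a\ge2,\qquad \operatorname{ht}(\mathfrak a+(h))\ge3 .$$

We will repeatedly use the following fact.

**(S)** If $\operatorname{ht}\mathfrak b\geq2$ and $\mathfrak a=(\mathfrak b:h^\infty)$, then $(\mathfrak a,h)$ is admissible. In any $A$-algebra $A'$ with $h\in\mathfrak aA'$, we have $h\in\sqrt{\mathfrak bA'}$.

Indeed, $\mathfrak a\supseteq\mathfrak b$, no minimal prime of $\mathfrak a$ contains $h$, and $h^M\mathfrak a\subseteq\mathfrak b$ for some $M$.

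**Lemma 1.** *Let $(\mathfrak a,h)$ be admissible, with $\mathfrak a=(y_1,\dots,y_r)$, and put*
$$A'=A[T_1,\dots,T_r]/(h-\textstyle\sum y_jT_j).$$

*(a) The ring $A'$ is a Cohen–Macaulay UFD containing $A$, and prime elements of $A$ remain prime in $A'$.*

*(b) For every ideal $\mathfrak c\subseteq A$,*
$$\operatorname{ht}(\mathfrak cA')\ge\min\{\operatorname{ht}\mathfrak c,\ \operatorname{ht}(\mathfrak c+\mathfrak a+(h))-1\}.$$
*In particular, ideals of height at least two extend to ideals of height at least two.*

*Proof.* Let $n=\dim A$. The ring $A'$ is Cohen–Macaulay of pure dimension $n+r-1$. Over $\operatorname{Spec}A\setminus V(\mathfrak a)$, its spectrum is a Zariski locally trivial $\mathbb A^{r-1}$-bundle. The inverse image of $V(\mathfrak a)$ is $E=V(\mathfrak a,h)\times\mathbb A^r$, of dimension at most $n+r-3$. So $\operatorname{Spec}A'$ has a dense integral open subscheme. Being Cohen–Macaulay, it is integral. It dominates $\operatorname{Spec}A$, so $A\subseteq A'$.

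Let $\pi\in A$ be prime. Since $V(\pi)\not\subseteq V(\mathfrak a)$, the scheme $\operatorname{Spec}(A'/\pi)\setminus E$ is nonempty and integral. The ring $A'/\pi$ is Cohen–Macaulay of pure dimension $n+r-2$, so none of its components lies in $E$. Hence it is a domain.

Choose $y_j\ne0$. It is a unit times a product of primes of $A'$, and $A'[1/y_j]$ is a polynomial ring over $A[1/y_j]$. By Nagata's criterion, $A'$ is a UFD.

For (b), the part of $V(\mathfrak cA')$ outside $E$ has dimension at most $n-\operatorname{ht}\mathfrak c+r-1$. The part inside $E$ has dimension at most $n-\operatorname{ht}(\mathfrak c+\mathfrak a+(h))+r$. ∎

A *good extension* is a finite composite of polynomial extensions in finitely many variables and extensions as in Lemma 1.

## 3. Models

Fix a countable field $k$ and put
$$A^{(0)}=k[u,v,(1-2u)^{-1},p,q,p',q']\big/\big(pp'+qq'-u(1-u)\big).$$
Grade this ring by
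$$\deg u=\deg v=0,\qquad \deg p=\deg q=1,\qquad \deg p'=\deg q'=-1.$$
It has a degree-reversing $k$-involution
$$\sigma:\quad u\leftrightarrow1-u,\qquad v\mapsto v,\qquad p\leftrightarrow p',\qquad q\leftrightarrow q'.$$
It also has a graded $k$-homomorphism $\varepsilon:A^{(0)}\to k[q]$ that fixes $q$ and kills $u,v,p,p',q'$.

The ring $A^{(0)}$ is a hypersurface domain. Inspecting the quotients shows that $u,v,p,q,p',q'$ are pairwise non-associate primes. Since $A^{(0)}[1/q]$ is a localization of a polynomial ring, $A^{(0)}$ is a UFD. All of this remains true after extending $k$.

Consider a good extension $A$ of $A^{(0)}$ with a $\mathbb Z$-grading, a degree-reversing involution $\sigma$, and a graded homomorphism $\varepsilon:A\to k[q]$, each extending that of $A^{(0)}$. Since $k[q]$ vanishes in negative degrees,
$$\varepsilon(A_d)=0\quad\text{for }d<0. \tag{3.1}$$

Let $(O(A),\mathfrak m)$ be the local ring of $A[1/q]_0$ at the $k$-point defined by $\varepsilon$. For homogeneous $a\in A$, put $\bar a=a/q^{\deg a}$. This is a unit of $O(A)$ exactly when $\varepsilon(a)\ne0$.

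A homogeneous ideal $\mathfrak a$ gives an ideal $\bar{\mathfrak a}$ of $O(A)$, generated by the $\bar a$ for homogeneous $a\in\mathfrak a$. Since $A[1/q]=A[1/q]_0[q^{\pm1}]$, this operation does not lower heights. It commutes with sums, products and saturation by homogeneous elements.

Call a sequence in $\mathfrak m$ *independent* if its image in $\mathfrak m/\mathfrak m^2$ is linearly independent.

**Definition.** Such an $A$ is a *model* if $O(A)$ is regular and $u,v$ are independent. An *extension of models* is a good extension compatible with the gradings, $\sigma$ and $\varepsilon$.

The ring $A^{(0)}$ is a model, with regular parameters $u,v,\bar p,\bar p'$. By Lemma 1, the ideals $(u,v)$, $(p,q)$ and $(pp',qq')$ have height at least two in every model.

**Lemma 2.** *Let $A$ be a model and $(\mathfrak a,h)$ a homogeneous admissible pair with $\varepsilon(h)=\varepsilon(\sigma h)=0$. In each of the following cases there is an extension of models $A\subseteq A'$ with $h\in\mathfrak aA'$.*

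*(i) $\sigma\mathfrak a=\mathfrak a$, $\sigma h=h\in A_0$, and $\bar{\mathfrak a}=O(A)$.*

*(ii) $\mathfrak a$ contains a power of $u$, and $\bar{\mathfrak a}=O(A)$.*

*(iii) $\mathfrak a$ contains a power of $u$, $\bar{\mathfrak a}\subseteq\mathfrak m$, and $u,v,\bar h,t_1,\dots,t_m$ is independent for some given $t_i\in\mathfrak m$, with $m\geq 0$.*

*In case (iii), $u,v,t_1,\dots,t_m$ remains independent in $O(A')$.*

*Proof.* Choose homogeneous generators $y_j$ of $\mathfrak a$. Adjoin variables $T_j,T'_j$ with
$$\deg T_j=\deg h-\deg y_j=-\deg T'_j.$$
Let $\sigma$ exchange $T_j$ and $T'_j$, and let $\varepsilon$ kill them. The local ring $O(A[T,T'])$ is regular. Its cotangent space is the direct sum of $\mathfrak m/\mathfrak m^2$ and a space with basis $\bar T_j,\bar T'_j$.

In case (i), let $A'$ be the quotient by the invariant homogeneous element
$$F=h-\sum\big(y_jT_j+\sigma(y_j)T'_j\big).$$
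This is a good extension, and $\varepsilon(F)=0$. Some $\bar y_j$ is a unit, so the linear part of $\bar F$ involves $\bar T_j$. Thus $u,v,\bar F$ is independent and $A'$ is a model.

In cases (ii) and (iii), put
$$F=h-\sum y_jT_j,\qquad A'=A[T,T']/(F,\sigma F).$$
Both equations are homogeneous and are killed by $\varepsilon$. The ideal $\sigma\mathfrak a$ contains a power of $1-u$, so $\mathfrak a+\sigma\mathfrak a=A$. By Lemma 1(b), the pair $(\sigma\mathfrak a,\sigma h)$ remains admissible in $A[T]/(F)$. Hence $A'$ is a good extension of $A$.

Since $1-u$ is a unit in $O(A)$, the linear part of $\overline{\sigma F}$ involves some $\bar T'_j$. That of $\bar F$ involves none. In case (ii) the linear part of $\bar F$ involves some $\bar T_j$, and in case (iii) it equals that of $\bar h$. So $u,v,\bar F,\overline{\sigma F}$ is independent, and in case (iii) it stays so after appending the $t_i$. The assertions follow. ∎

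Put $s=q(1-u)$ and $B(A)=A[1/s]_0$. The ring $O(A)$ is a localization of $B(A)$. For $b\in B(A)$, write
$$\delta(b)=b\otimes1-1\otimes b\ \in\ B(A)\otimes_{A_0}B(A).$$
An equality $\delta(b)=0$ persists in all extensions. The next lemma is the source of the monomorphism.

**Lemma 3.** *Let $A$ be a model and $h\in A_d$ with $d\ge1$. Suppose that $u,v,\bar h,t_1,\dots,t_m$ is independent. Then there is an extension of models $A'$ in which $u,v,t_1,\dots,t_m$ is independent and*
$$\bar h\in(u^d,v^d)O(A'),\qquad \delta(\bar h)=0 .$$

*Proof.* First adjoin variables $w_1,w_2,w_3$ of degree $1$ and $w'_i=\sigma w_i$ of degree $-1$, all killed by $\varepsilon$. This preserves the hypotheses. In the resulting model, still denoted $A$, put
$$J=\big((u^d,v^d):h^\infty\big),\qquad I=\big((w_iw'_i)^d: i=1,2,3\big),\qquad \mathfrak a=JI+(u^d).$$
The pair $(J,h)$ is admissible by (S), and $I$ has height three. Every prime containing $\mathfrak a$ contains $J$ or $I$, so $(\mathfrak a,h)$ is admissible.

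The sequence $u^d,v^d,\bar h$ is regular in $O(A)$. Hence $\bar J=(u^d,v^d)$ and $\bar{\mathfrak a}\subseteq(u^d,v^d)$. We have $\varepsilon(h)=0$ because $\bar h\in\mathfrak m$, and $\varepsilon(\sigma h)=0$ by (3.1). Lemma 2(iii) gives $A'$ with $h\in\mathfrak aA'$. It remains to prove $\delta(\bar h)=0$.

Since $\mathfrak a\subseteq I+(u^d)$, there are $\alpha_i\in A'_d$ with $h=\alpha_0u^d+\sum_{i=1}^3\alpha_i(w_iw'_i)^d$. Therefore
$$(1-u)^dh=\alpha_0(pp'+qq')^d+\sum_{i=1}^3(1-u)^d\alpha_i\,w_i^d(w'_i)^d .$$
The right side is a sum of products $\alpha\gamma y$ with $\alpha,\gamma\in A'_d$ and $y\in A'_{-d}$. The elements $\gamma y$, $q^dy$ and $\alpha y$ lie in $A'_0$, so
$$\frac{\alpha\gamma y}{q^d}\otimes1=\frac{\alpha}{q^d}\otimes(q^dy)\frac{\gamma}{q^d}=\alpha y\otimes\frac{\gamma}{q^d}=1\otimes\frac{\alpha\gamma y}{q^d}.$$
Thus $(1-u)^d\delta(\bar h)=0$. Since $1-u$ is a unit in $B(A')$, we are done. ∎

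**Lemma 4.** *Let $A$ be a model and $\mathfrak b$ a $\sigma$-stable homogeneous ideal of height at least two. There is an extension of models $A'$ with the following properties.*

*(a) $O(A)$ has regular parameters $u,v,t_1,\dots,t_r$, with $t_i\in B(A)$, such that $t_i\in(u,v)O(A')$ and $\delta(t_i)=0$ over $A'$.*

*(b) $u(1-u)$ and $v$ lie in $\sqrt{\mathfrak bA'}$.*

*(c) $q\cdot\ker(\varepsilon|_A)\subseteq\sqrt{(u,v)A'}$.*

*If $\operatorname{char}k=0$ and a homogeneous prime element $f\in A$ with $\varepsilon(f)=0$ is given, we can also arrange:*

*(d) For every local $k[u,v]$-homomorphism $\varphi:O(A')\to k[[u,v]]$, the series $\varphi(\bar f)$ is nonzero and squarefree.*

*Proof.* Let $\dim O(A)=r+2$, so that $\dim O(A)/\bar{\mathfrak b}\le r$. By prime avoidance, choose $t_1,\dots,t_r\in\mathfrak m$ successively, with $t_i$ outside $\mathfrak m^2+(u,v,t_1,\dots,t_{i-1})$ and outside the non-maximal minimal primes of $\bar{\mathfrak b}+(t_1,\dots,t_{i-1})$. Then, for some $c\geq1$,
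$$\mathfrak m=(u,v,t_1,\dots,t_r),\qquad \mathfrak m^c\subseteq\bar{\mathfrak b}+(t_1,\dots,t_r). \tag{3.2}$$
After multiplying by units we may assume $t_i\in A[1/q]_0$. For every sufficiently large $d$ we can write $t_i=h_i/q^d$ with $h_i\in A_d$. Fix such a $d>c$.

Apply Lemma 3 to $h_1,\dots,h_r$ in turn, each time keeping the remaining $t_i$ independent together with $u,v$. In the resulting model $A''$ we have $\delta(t_i)=0$ and $t_i\in(u,v)^dO(A'')$. This gives (a). By (3.2),
$$(u,v)^cO(A'')\subseteq\bar{\mathfrak b}\,O(A'')+(u,v)^{c+1}O(A'').$$
Nakayama's lemma gives $(u,v)^cO(A'')\subseteq\bar{\mathfrak b}\,O(A'')$.

Next take $h=v$, and then $h=u(1-u)$. In the current model, the saturation $\mathfrak a$ of the extension of $\mathfrak b$ by $h$ is homogeneous and $\sigma$-stable. The ideal $\bar{\mathfrak a}$ is the unit ideal by the last inclusion. Lemma 2(i) and (S) give (b).

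Finally, let $g$ run through a finite set of homogeneous generators of $\ker(\varepsilon|_A)$. Take $h=q^eg$, with $e\geq 1$ large enough that $\deg h>0$. By (a), $\bar h$ lies in the ideal $(u,v)$ of the current local ring. So Lemma 2(ii) applies to $\mathfrak a=((u,v):h^\infty)$, and (S) gives (c).

For (d), we choose the $t_i$ and $d$ more carefully at the start. Take the $t_i$ to be general $k$-linear combinations of generators of the maximal ideal of $A[1/q]_0$ defined by $\varepsilon$. This linear system has just one base point, so (3.2) holds.

The variety $V(\bar f)$ is integral of dimension $r+1$. By Bertini's theorem in characteristic zero, $V(\bar f,t_1,\dots,t_r)$ is a curve that is smooth outside finitely many points. Its local ring $O(A)/(\bar f,t_1,\dots,t_r)$ is Cohen–Macaulay and generically reduced, hence reduced. By excellence its completion is reduced too.

Write $\bar f=F(u,v,t)$ in $\widehat{O(A)}=k[[u,v,t]]$. Then $F_0=F(u,v,0)$ is nonzero and squarefree. So $(F_0,\partial_uF_0,\partial_vF_0)$ contains $(u,v)^\ell$ for some $\ell$. Choose $d\ge\ell+2$ in the construction above.

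For any $\varphi$ as in (d), the series $G=\varphi(\bar f)=F(u,v,\varphi(t))$ is congruent to $F_0$ modulo $(u,v)^{\ell+2}$. By Nakayama's lemma, $(G,\partial_uG,\partial_vG)\supseteq(u,v)^\ell$. Thus $G$ is nonzero and squarefree. ∎

## 4. The limit

Every model is countable and noetherian, so it has only countably many inputs $\mathfrak b$ (in characteristic zero, pairs $(\mathfrak b,f)$) for Lemma 4. By Lemma 1, an input remains an input in every extension. A diagonal enumeration therefore gives a chain
$$A^{(0)}\subseteq A^{(1)}\subseteq A^{(2)}\subseteq\cdots$$
in which each step is an application of Lemma 4, and every input from every $A^{(n)}$ is treated at some later step. From now on, put
$$A=\bigcup_nA^{(n)},\qquad R=A_0,\qquad B=A[1/s]_0,\qquad O=\bigcup_nO(A^{(n)}).$$

Primes of $A^{(n)}$ remain prime at every later stage, and hence in $A$. So $A$ is a UFD, and each of its prime elements is prime at a finite stage. The primes $u,v$ are non-associate in $A$, and so are $p,q$. As in any $\mathbb Z$-graded domain, factors of nonzero homogeneous elements are homogeneous.

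**Lemma 5.** *Let $P$ be a homogeneous prime ideal of $A$.*

*(a) Either $P=0$, or $P$ is generated by a homogeneous prime element, or $P$ contains $u(1-u)$ and $v$.*

*(b) If $P$ contains $pp'$ and $qq'$, then it contains $u(1-u)$ and $v$.*

*(c) If $P$ contains $u(1-u)$ and $v$ but not $s$, then $P=\ker\varepsilon$.*

*Proof.* If $P$ is of neither of the first two kinds in (a), it contains non-associate homogeneous primes $f,g$. At some finite stage, $(f,g)(\sigma f,\sigma g)$ is a $\sigma$-stable homogeneous ideal of height at least two. Now apply Lemma 4(b). The same argument with the ideal $(pp',qq')$ proves (b).

In (c), $P$ contains $u,v$ but not $q$. So $P\supseteq\ker\varepsilon$ by Lemma 4(c). The only homogeneous prime of $k[q]$ not containing $q$ is zero. ∎

Let $z\in\operatorname{Spec}B$ be the $k$-point defined by $\varepsilon$. Its local ring is $O$.

**Proposition 6.** *The ring $B$ is a regular noetherian domain of dimension two. It is excellent if $\operatorname{char}k=0$.*

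*Proof.* We have $A[1/s]=B[q^{\pm1}]$. So primes of $B$ correspond to homogeneous primes of $A$ not containing $s$. By Lemma 5, every prime of $B$ other than $\mathfrak p_z$ is principal, and $V(u,v)=\{z\}$.

By Lemma 4(a), the maximal ideal of $O$ is $(u,v)O$. Checking locally gives $\mathfrak p_z=(u,v)B$. Thus all primes of $B$ are finitely generated, and $B$ is noetherian by Cohen's theorem.

The chain of primes $0\subsetneq uO\subsetneq(u,v)O$ shows that $O$ is regular of dimension two, with completion $k[[u,v]]$. All other local rings of $B$ are fields or discrete valuation rings.

Suppose that $\operatorname{char}k=0$. The generic formal fibres of the local rings of $B$ are localizations of regular rings, and the closed formal fibres are fields. The remaining formal fibres lie over the height-one primes $\bar fO$ of $O$, where $f$ is a homogeneous prime with $\varepsilon(f)=0$. They are zero-dimensional, and they are reduced by Lemma 4(d). So all formal fibres are regular, and hence geometrically regular.

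Being regular, $B$ is universally catenary. In characteristic zero, the condition J-2 follows once each $\operatorname{Spec}(B/\mathfrak p)$ has a nonempty regular open subset [St, 07PC]. This is clear for $\mathfrak p=0$. For $\mathfrak p\ne0$ the spectrum has at most two points, so its generic point is open. Thus $B$ is excellent. ∎

Put $s'=\sigma s=q'u$, so that $ss'\in R$. Glue $\operatorname{Spec}B$ and $\operatorname{Spec}\sigma B$ along their common principal open subscheme $\operatorname{Spec}A[1/ss']_0$. Call the result $Z$.

This is an integral regular noetherian scheme of dimension two with an involution $\sigma$. Its points are the homogeneous primes of $A$ that do not contain both $s$ and $s'$. Put $z'=\sigma z$ and $Y'=\operatorname{Spec}R$.

**Proposition 7.** *The natural map $j:Z\to Y'$ is a monomorphism. It is an open immersion on $Z\setminus\{z,z'\}$.*

*Proof.* Let $a\in\{p,q\}$ and $\rho=a\,\sigma a\in R$. Then $A[1/\rho]=R[1/\rho][a^{\pm1}]$. Hence $j$ identifies $j^{-1}(D(\rho))$ with the open subset $D(s/a)\cup D(s'a)$ of $\operatorname{Spec}R[1/\rho]$. So $j$ is an open immersion over $\Omega=D(pp')\cup D(qq')$. By Lemma 5(b,c) and symmetry, $j^{-1}(\Omega)=Z\setminus\{z,z'\}$.

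The points $z,z'$ are $k$-rational. They have distinct images, since $u(z)=0$ and $u(z')=1$. Thus $j$ is universally injective. Its diagonal is therefore a surjective immersion, hence a closed immersion. The ideal of the diagonal vanishes except possibly at $(z,z)$ and $(z',z')$.

By symmetry, it remains to show that $\delta(b)$ vanishes in the local ring $(B\otimes_RB)_{(z,z)}$ for every $b\in B$. Choose $n$ with $b\in B_n:=B(A^{(n)})$. Let $u,v,t_1,\dots,t_r$ be the parameters of $O(A^{(n)})$ given by Lemma 4(a).

In the noetherian local ring $(B_n\otimes_kB_n)_{(z,z)}$, the ideal of the diagonal is generated by the elements
$$t\otimes1-1\otimes t,\qquad t\in\{u,v,t_1,\dots,t_r\}.$$
This follows from Nakayama's lemma, because the fibre of that ideal at $(z,z)$ is the cotangent space of $B_n$ at $z$. All these generators map to zero in $(B\otimes_RB)_{(z,z)}$, since $u,v\in R$ and $\delta(t_i)=0$. So $b\otimes1-1\otimes b$ maps to zero as well. ∎

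We now use norms. For homogeneous $b\in A$ put $N(b)=b\,\sigma(b)$. By (3.1),
$$\varepsilon(N(b))\ne0\quad\Longrightarrow\quad\deg b=0. \tag{4.1}$$

**Proposition 8.** *Let $R_z$ denote the local ring of $Y'$ at $j(z)$.*

*(a) Every element of $O\cap\sigma O$ has the form $a/b$ with $a,b\in R$ and $\varepsilon(N(b))\ne0$.*

*(b) The element $p/q\in O$ does not lie in $R_z$.*

*(c) No affine open subset of $Z$ contains both $z$ and $z'$. The same holds in $Z_K$ for every field extension $K/k$.*

*Proof.* The ring $O$ consists of the fractions $a/b$ with $a,b$ homogeneous of the same degree and $\varepsilon(b)\ne0$. Since $A$ is a UFD, a degree-zero fraction $a/b$ in lowest terms lies in $O$ exactly when $\varepsilon(b)\ne0$. It lies in $\sigma O$ exactly when $\varepsilon(\sigma b)\ne0$. Now (4.1) gives (a).

Suppose $p/q=a/b$ with $a,b\in R$. Then $q$ divides $b$, so $b\in qA_{-1}$. By (3.1), $\varepsilon(b)=0$. This proves (b).

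Suppose an affine open $U$ contains $z$ and $z'$. By (a),
$$\Gamma(U,\mathcal O_Z)\subseteq O\cap\sigma O\subseteq R_z.$$
The ring $O$ is the localization of $\Gamma(U,\mathcal O_Z)$ at $z$, and $R_z\subseteq O$ is a local inclusion. So $O=R_z$, contradicting (b).

Extending the ground field preserves heights in finite type algebras. By induction, the rings $A^{(n)}\otimes_kK$ again form a chain of good extensions. So $A\otimes_kK$ is a UFD in which $p,q$ are non-associate primes, and (3.1) holds for it. The argument above uses nothing else, so it applies to $Z_K$. ∎

## 5. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* Put $Y=\operatorname{Spec}R^\sigma$. The element $\sigma u-u=1-2u$ is a unit. So $\mathbb Z/2$ acts freely on $Y'$ and on $Z$, and $Y'\to Y$ is a finite étale $\mathbb Z/2$-torsor.

Let $X=Z/\langle\sigma\rangle$ be the quotient algebraic space, and let $x$ be the image of $\{z,z'\}$. The equivariant map $j$ induces a morphism $X\to Y$ with
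$$X\times_YY'=Z.$$
By Proposition 7 and étale descent, $X\to Y$ is a monomorphism, and it is an open immersion away from $x$. In particular $X$ is separated. The other properties in (2) follow from Proposition 6, since $\operatorname{Spec}B\to X$ is étale and surjective.

If $X_K$ were a scheme, $x$ would have an affine neighbourhood. Its inverse image under the finite map $Z_K\to X_K$ would be an affine open containing $z$ and $z'$. This contradicts Proposition 8(c). ∎

*Proof of Corollary C.* Part (1) follows from Propositions 6, 7 and 8.

For (2), we show that $\operatorname{Hilb}^2_{Z/Y}=X$. Let $T$ be a $Y$-scheme and let $W\subseteq Z_T$ be a closed subscheme that is finite locally free of rank two over $T$. Then $W\to Y'_T$ is a finite monomorphism, hence a closed immersion. Comparing ranks shows that it is an isomorphism. So the monomorphism $Z_T\to Y'_T$ has a section, and $W=Z_T=Y'_T$.

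Thus $W$ is unique, and it exists exactly when $Z_T\to Y'_T$ is an isomorphism. By descent this means that $X_T\to T$ is an isomorphism, that is, $T\to Y$ factors through $X$.

For (3), let $C$ be the local ring of $Y$ at the image of $x$. We claim that
$$C=\{\phi\in O:\sigma\phi=\phi\}.$$
One inclusion is clear. Conversely, write an invariant $\phi\in O$ as $a/b$, as in Proposition 8(a). Then $\phi=a\,\sigma(b)/N(b)$ has invariant numerator and denominator, so $\phi\in C$.

Since $X\to Y$ is a monomorphism, $Z\times_YZ=Z\times_XZ=Z\sqcup Z$. Hence
$$\operatorname{Spec}(O\otimes_CO)=\operatorname{Spec}O\ \sqcup\ \big(\operatorname{Spec}O\times_Z\operatorname{Spec}\sigma O\big).$$
The second piece is the spectrum of a localization $O^*$ of $O[1/ss']$ inside the function field of $Z$. By symmetry, $O^*$ is also a localization of $\sigma O$.

The two maps $O\to O\otimes_CO=O\times O^*$ are $\phi\mapsto(\phi,\phi)$ and $\phi\mapsto(\phi,\sigma\phi)$. Each is a localization of the étale map $O\to O\times O$, and their equalizer is $C$.

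Suppose $C\to O$ were flat. As $R$ is étale over $R^\sigma$, the map $R_z\to O$ would be faithfully flat. Since $pp'$ plays no role here, consider $pq'=(p/q)\,qq'$. It would lie in $qq'O\cap R_z=qq'R_z$. This gives $p/q\in R_z$, contradicting Proposition 8(b). ∎

## 6. Noetherian targets

In this section $R$, $X$ and $Y$ no longer denote the objects constructed above. We follow the pattern of the proof of Zariski's main theorem by completion and induction on dimension. The next lemma replaces the finite type hypothesis.

**Lemma 9.** *Let $(R,\mathfrak m,\kappa)$ be a complete noetherian local ring. Let $X\to\operatorname{Spec}R$ be a monomorphism of algebraic spaces with nonempty closed fibre. Then $X$ has an open and closed subspace $W$ that contains the closed fibre and maps isomorphically onto a closed subscheme of $\operatorname{Spec}R$.*

*Proof.* A nonempty algebraic space with a monomorphism to the spectrum of a field equals that spectrum [St, 06MG]. So the closed fibre is a single point $x=\operatorname{Spec}\kappa$.

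Since $X$ is separated, there is an étale morphism $(U,\xi)\to(X,x)$ from an affine scheme with $\kappa(\xi)=\kappa$ [St, 0BBP]. Put $D=\mathcal O_{U,\xi}$. The closed fibre of $U$ is étale over $\kappa$, so $D/\mathfrak mD=\kappa$.

It follows that $R\to D/\mathfrak m^nD$ is surjective for all $n$. Its kernels $J_n$ satisfy $J_n=J_{n+1}+\mathfrak m^n$. Put $J=\bigcap J_n$. By completeness,
$$\varprojlim D/\mathfrak m^nD=R/J.$$
We obtain an $R$-homomorphism $D\to R/J$, and hence a morphism $\operatorname{Spec}R/J\to X$ over $R$. Let $W=X\times_R\operatorname{Spec}R/J$, a closed subspace of $X$. The monomorphism $W\to\operatorname{Spec}R/J$ has a section, so it is an isomorphism.

It remains to show that $W$ is open. The ring $D/JD$ is local and essentially étale over the henselian ring $R/J$, with the same residue field. Hence $D/JD=R/J$. Identifying elements of $R$ with their images in $D$, we get
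$$D=R+JD,\qquad \mathfrak m^nD=\mathfrak m^n+\mathfrak m^nJD .$$

By Artin–Rees, choose $n\geq1$ with $J\cap\mathfrak m^n\subseteq\mathfrak mJ$. Let $c\in J$. Its image lies in $\mathfrak m^nD$, so $c=a+b$ in $D$ with $a\in\mathfrak m^n$ and $b\in\mathfrak m^nJD$. Reducing to $D/JD=R/J$ shows that $a\in J$, and hence $a\in\mathfrak mJ$.

Therefore $JD=\mathfrak mJD$. This ideal is finitely generated, so $JD=0$ by Nakayama's lemma. Thus $J$ vanishes on a neighbourhood of $\xi$ in $U$. The image of that neighbourhood is an open subspace of $X$ that lies in $W$ and contains $x$. As $W$ is local, this open subspace is all of $W$. ∎

*Proof of Theorem B.* It suffices to treat the case where $Y=\operatorname{Spec}R$ with $R$ noetherian and $X$ is quasi-compact, and to show that $X$ is then a quasi-affine scheme. Indeed, quasi-affineness is étale local on the target, so this proves the second assertion. In general $X$ is covered by quasi-compact open subspaces, each mapping into a quasi-compact open of $Y$. The monomorphism $X\to Y$ is then ind-quasi-affine over every affine étale chart of $Y$. Descent data for ind-quasi-affine morphisms are effective [St, 0APK], so $X\to Y$ is representable.

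We use two standard reductions for a quasi-compact separated algebraic space $X$ over $R$.

*Spreading out.* If $X\times_R\operatorname{Spec}R_{\mathfrak p}$ is quasi-affine, so is $X\times_R\operatorname{Spec}R_f$ for some $f\notin\mathfrak p$. This holds because being a scheme, and being quasi-affine, pass to a finite stage in a limit of quasi-compact quasi-separated spaces with affine transition maps [St, 07SR, 01Z5].

*Flat descent.* If $X$ becomes quasi-affine after a faithfully flat extension of $R$, then $X$ is quasi-affine. This holds because $X\to\operatorname{Spec}\Gamma(X,\mathcal O_X)$ commutes with flat base change, and being an open immersion is fpqc local on the target.

By spreading out, it suffices to treat local $R$. We use induction on $\dim R$. By flat descent we may assume that $R$ is complete.

By Lemma 9, $X=W\sqcup X'$, where $W$ is affine (possibly empty) and $X'$ is quasi-compact with empty closed fibre. By induction, $X'\times_R\operatorname{Spec}R_{\mathfrak p}$ is quasi-affine for every non-maximal prime $\mathfrak p$. By spreading out, $X'$ is quasi-affine over the punctured spectrum of $R$, which is itself quasi-affine. Hence $X'$ and $X$ are quasi-affine schemes. ∎
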